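\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\ran}{ran}

\newcommand{\CA}{\mathsf{CA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\Cm}{\mathfrak{Cm}}
\newcommand{\Rl}{\mathfrak{Rl}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cy}{\mathsf{c}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\su}{\mathsf{s}}

\begin{document}

\title[Twisting, relativization and cylindric algebras]{Twisting, relativization and the representation of all cylindric algebras}
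\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tarski's class $\CA_\alpha$ of cylindric algebras is an axiomatic approximation of the class $\RCA_\alpha$ of algebras of $\alpha$-ary relations. Henkin asked how much the concrete algebras must be distorted in order to reach all the abstract ones. Simon answered this for $\alpha=3$, using relativization, dilation and a generalized form of twisting. We solve the problem in every dimension $\alpha\ge 3$, finite or infinite: each cylindric algebra arises from a representable one by iterating Henkin's original twisting, relativizing once, and taking a subalgebra. For a finite algebra of finite dimension, finitely many twistings of a set algebra with a finite base suffice. In symbols: $\CA_\alpha\subseteq\mathbf{IS\,Rl\,Tw}\,\RCA_\alpha$.
\end{abstract}

\maketitle

\section{An old question and its answer}\label{sec:intro}

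By Stone's theorem, the Boolean axioms describe the algebras of sets and nothing else. Tarski's axioms for the class $\CA_\alpha$ of cylindric algebras were abstracted in the same spirit from algebras of $\alpha$-ary relations, whose additional operations correspond to quantification and equality. Here the outcome is different. The class $\RCA_\alpha$ of representable algebras is smaller than $\CA_\alpha$, and for $\alpha\ge3$ no finite list of further axioms closes the gap.\footnote{This is a theorem of J.\ Donald Monk \cite{M69}. For stronger negative results see Hajnal Andr\'eka \cite{A97}.} One may therefore keep the axioms and ask what their models look like.

\medskip
In what follows, $\alpha\ge3$ is an ordinal. It may be infinite unless we say otherwise.
\medskip

The first tool for describing these models is \emph{relativization}, which restricts an algebra to the part below one of its elements. Diane Resek and Richard J.\ Thompson proved that a cylindric algebra embeds into a relativized set algebra provided that it satisfies the merry-go-round identities.\footnote{See \cite{Resek}, \cite{AT} and \cite{Maddux}. The statement is recalled as Theorem~\ref{thm:RT} below.} These identities say that certain ways of permuting variables with the help of a spare variable give the same result. They do not follow from Tarski's axioms. The counterexamples are produced by Leon Henkin's method of \emph{twisting}, in which two cylinders of an atomic algebra are each cut in two and the pieces are rejoined crosswise. A third method, \emph{dilation}, inserts new atoms.\footnote{Dilation and twisting are described in \cite[3.2.69, 3.2.71]{HMT}.}

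Henkin's problem is whether such distortions of representable algebras account for \emph{all} cylindric algebras. Andr\'as Simon \cite{Sim97,Sim13} proved that they do when $\alpha=3$. For this he widened the notion of twisting, so that a whole family of cylinders is cut and then rejoined along a permutation. He dilates the given algebra, repairs the merry-go-round identity by such a twisting, and applies the Resek--Thompson theorem. The survey \cite[Section 1.1]{SA13} records the problem for higher dimensions as open. It also mentions, as hearsay, a solution by Thompson for $\alpha=4$, of which we know no written account.\footnote{Our description of Simon's work follows the surveys \cite{SA13} and \cite{SA15}.}

We show that the answer is affirmative in every dimension. Dilation can be dispensed with, and Henkin's original twisting is enough if it may be iterated. Below, $\Cm(\cS)$ is the complex algebra of an atom structure $\cS$, and $\Rl_V$ is relativization to $V$. All notions are defined in Section~\ref{sec:defs}.

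\begin{theorem}[twisting and relativization reach all of $\CA_\alpha$]\label{thm:main}
Let $\gA\in\CA_\alpha$. There are cylindric atom structures $\cR$, $\cT$ and a set $V$ of atoms of $\cT$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Cm(\cR)\in\RCA_\alpha$,
\item $\cT$ is obtained from $\cR$ by a possibly transfinite sequence of twistings, in which no atom is moved twice,
\item $\gA$ embeds into $\Rl_V\Cm(\cT)$.
\end{enumerate}
\end{theorem}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[>=stealth]
\node (A) at (0,0) {$\Cm(\cR)$};
\node (B) at (3.2,0) {$\Cm(\cT)$};
\node (C) at (7,0) {$\Rl_V\Cm(\cT)$};
\node (D) at (10.4,0) {$\gA$};
\node at (0,-0.55) {\small in $\RCA_\alpha$};
\node at (3.2,-0.55) {\small in $\CA_\alpha$};
\draw[->] (A) -- node[above] {\small twist} (B);
\draw[->] (B) -- node[above] {\small relativize} (C);
\draw[->] (C) -- node[above] {\small subalgebra} (D);
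\end{tikzpicture}
\end{center}
\caption{The route from a representable algebra to an arbitrary cylindric algebra. Every stage of the twisting stays in $\CA_\alpha$.}\label{fig:route}
\end{figure}

See Figure~\ref{fig:route}. Relativization preserves all of Tarski's axioms except $\cy_i\cy_jx=\cy_j\cy_ix$ and $\di_{ij}=\cy_k(\di_{ik}\cdot\di_{kj})$, $k\ne i,j$. So the cylindric algebras are exactly those algebras obtained along this route which satisfy these two axioms.

In finite dimensions the transfinite iteration can be avoided. One way is to rejoin many cylinders at once, as Simon does. We call this a \emph{multiple twisting}.

\begin{theorem}[finitely many multiple twistings suffice]\label{thm:multiple}
Let $\alpha$ be finite and $\gA\in\CA_\alpha$. Then $\gA$ embeds into some $\Rl_V\Cm(\cT)$, where $\cT$ is obtained by $\binom{\alpha-1}{2}$ multiple twistings from an atom structure whose complex algebra is isomorphic to a cylindric set algebra.
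\end{theorem}

For $\alpha=3$ this is one multiple twisting, as in Simon's proof. For finite algebras, the whole construction is finite even with Henkin's twisting.

\begin{theorem}[finite algebras come from finite set algebras]\label{thm:finite}
Let $\alpha$ and $n\ge1$ be finite. There is a cylindric set algebra $\gB$, whose base has at most $\alpha(2\alpha n)^{2^\alpha+1}$ points, with the following property. Every finite $\gA\in\CA_\alpha$ with at most $n$ atoms embeds into some $\Rl_V\Cm(\cT)$, where $\cT$ is obtained from the atom structure of $\gB$ by finitely many twistings.
\end{theorem}

This may be compared with the theorem of Andr\'eka, Hodkinson and N\'emeti \cite{AHN} that finite relativized set algebras can be represented on finite sets. Our last theorem explains why Theorem~\ref{thm:main} has to allow arbitrarily long sequences.

\begin{theorem}[the number of twistings is unbounded]\label{thm:unbounded}
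For every cardinal $\kappa$ there is $\gA\in\CA_\alpha$ such that, whenever $\cR,\cT,V$ satisfy (i) and (iii) of Theorem~\ref{thm:main}, any sequence of twistings leading from $\cR$ to $\cT$ has more than $\kappa$ steps. If $\alpha$ and $\kappa$ are finite, then $\gA$ can be chosen finite.
\end{theorem}

According to \cite{SA13}, Simon also showed that Henkin's narrower twisting is insufficient in dimension $3$. That account does not say how often, or in which order, the constructions may be applied, and we have not compared it with the original statement. By Theorem~\ref{thm:unbounded}, the narrow twisting is insufficient along our route whenever the number of steps is bounded, in particular when it is required to be finite. By Theorem~\ref{thm:main}, it is sufficient otherwise.

Our method comes from the recent work of Andr\'eka, Gyenis and N\'emeti \cite{AGyN} on polyadic algebras without diagonals. To make abstract permutations agree with concrete ones, they replace each point of the base by a copy of a group, and they split the resulting sequences according to the product of their group coordinates.\footnote{See \cite[Section 6]{AGyN}. Splitting a relation into parts with equal cylindrifications is an older technique, see \cite{HMT} and \cite{A97}.} Any one coordinate can steer this product to any value, so cylindrifications do not notice the splitting. In their representations the abstract diagonal is a thickening of the true one.

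We use such sums to label all the faces of a sequence at the same time. By a theorem of Thompson \cite{Tho93}, the labels can be read coherently on faces that omit at least two places. On faces that omit one place the readings may conflict, and this is where the merry-go-round identities fail. We remove the conflict by twisting along thickened diagonals. The additional ingredient is a group of permutations of the base, in effect a Reed--Solomon code with two parity checks. Its orbits form grids, and the grids keep the cylindrifications commuting however many of these twistings are performed.

Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:action} describes how transformations act on atoms. In Section~\ref{sec:twist} we construct the set algebra and its twisted versions. Theorems~\ref{thm:main}--\ref{thm:finite} are proved in Section~\ref{sec:embed}, and Theorem~\ref{thm:unbounded} in Section~\ref{sec:lower}. The Appendix gives a direct proof of Thompson's theorem in the form we use.

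\section{The cast of characters}\label{sec:defs}

We identify $\alpha$ with $\{i:i<\alpha\}$. If $s$ is a sequence, then $s(i/p)$ has the value $p$ at place $i$ and agrees with $s$ elsewhere. Two sequences \emph{agree off} $i$ if they agree at all places other than $i$. The kernel of a function $f$ is $\ker f=\{(i,j):f(i)=f(j)\}$.

A \emph{cylindric set algebra} with base $U$ is a Boolean algebra of subsets of ${}^\alpha U$ that contains the diagonals $\di_{ij}=\{s:s_i=s_j\}$ and is closed under the cylindrifications
\[
\cy_iX=\{s: s \text{ agrees off $i$ with a member of } X\}.
\]
It is \emph{full} if it contains all subsets of ${}^\alpha U$. \emph{Weak set algebras} are defined in the same way, except that the unit consists of the sequences that differ from a fixed sequence at finitely many places only. The variety $\RCA_\alpha$ consists of the algebras embeddable into products of cylindric set algebras. It contains all weak set algebras, see \cite[Section 3.1]{HMT}.

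\begin{definition}\label{def:atom}
A \emph{cylindric atom structure} is a structure $\cS=\langle S,T_i,E_{ij}\rangle_{i,j<\alpha}$, with $T_i\subseteq S\times S$ and $E_{ij}\subseteq S$, such that for all $i,j,k<\alpha$
\begin{enumerate}[label=(S\arabic*)]
\item $T_i$ is an equivalence relation on $S$,
\item $T_i|T_j=T_j|T_i$,
\item $E_{ii}=S$,
\item $E_{ij}=T_k^*(E_{ik}\cap E_{kj})$ if $k\notin\{i,j\}$,
\item if $i\ne j$, $a,b\in E_{ij}$ and $aT_ib$, then $a=b$.
\end{enumerate}
Here $|$ is relational composition and $T_k^*X=\{b: aT_kb\text{ for some }a\in X\}$. The elements of $S$ are called \emph{atoms}. The \emph{complex algebra} $\Cm(\cS)$ is the Boolean algebra of all subsets of $S$, with $\cy_i=T_i^*$ and $\di_{ij}=E_{ij}$.
\end{definition}

An algebra is in $\CA_\alpha$ iff it embeds into the complex algebra of a cylindric atom structure \cite[2.7.40, 2.7.43]{HMT}, and the reader may take this as the definition of $\CA_\alpha$. A finite cylindric algebra is isomorphic to the complex algebra of the structure formed by its atoms.

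The \emph{components} of $\cS$ are the classes of the equivalence relation generated by all the $T_i$, and $\cS$ is \emph{connected} if it has one component. Components and disjoint unions of cylindric atom structures are again cylindric atom structures. The complex algebra of a disjoint union is isomorphic to the product of the complex algebras of the summands.

\begin{definition}
Let $\gB\in\CA_\alpha$ and $V\in B$. The \emph{relativization} $\Rl_V\gB$ is the Boolean algebra of the elements below $V$, with cylindrifications $x\mapsto V\cdot\cy_ix$ and diagonals $V\cdot\di_{ij}$.
\end{definition}

For $i\ne j$ we write $\su_{ij}x$ for the term $\cy_i(\di_{ij}\cdot x)$. We shall need the next theorem only for a degenerate case in infinite dimensions.

\begin{theorem}[Resek and Thompson, see \cite{AT}]\label{thm:RT}
Suppose that $\gA\in\CA_\alpha$ satisfies the merry-go-round identities
\begin{align}
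\su_{ki}\su_{ij}\su_{jk}\cy_kx&=\su_{kj}\su_{ji}\su_{ik}\cy_kx &&(i,j,k\text{ distinct}),\label{eq:mgr1}\\
\su_{ki}\su_{ij}\su_{jm}\su_{mk}\cy_kx&=\su_{kj}\su_{jm}\su_{mi}\su_{ik}\cy_kx &&(i,j,k,m\text{ distinct}).\label{eq:mgr2}
\end{align}
Then $\gA$ embeds into a relativization of a full cylindric set algebra.
\end{theorem}

\begin{definition}[Henkin's twisting, {\cite[3.2.71]{HMT}}]\label{def:twist}
Let $\cS$ be a cylindric atom structure and $i<\alpha$. Let $X$ and $Y$ be distinct $T_i$-classes, partitioned as $X=X_0\cup X_1$ and $Y=Y_0\cup Y_1$. We call $X,Y$ a \emph{twistable pair} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item If $l\ne i$ and $a,b\in X\cup Y$ are distinct with $aT_lb$, then for some $\varepsilon<2$ one of $a,b$ is in $X_\varepsilon$ and the other is in $Y_\varepsilon$.
\item If $l\ne i$ and $a\in X\cup Y$, then $aT_lb$ for some $b\in X\cup Y$ other than $a$.
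\item For $\varepsilon<2$ and $l,m<\alpha$, the set $E_{il}\cap E_{im}$ meets $X_\varepsilon$ iff it meets $Y_\varepsilon$.
\end{enumerate}
\emph{Twisting} this pair means replacing the $T_i$-classes $X,Y$ by $X_0\cup Y_1$ and $Y_0\cup X_1$, and changing nothing else. The atoms in $X_1\cup Y_1$ are said to be \emph{moved}.
\end{definition}

\begin{definition}\label{def:sequence}
A \emph{sequence of twistings} of length $\eta$ is a sequence $\langle\cS_\xi:\xi\le\eta\rangle$ of cylindric atom structures, all with the same atoms and the same $E_{ij}$, such that
\begin{enumerate}[label=(\alph*)]
\item $\cS_{\xi+1}$ arises from $\cS_\xi$ by one twisting, for every $\xi<\eta$,
\item if $\zeta\le\eta$ is a limit ordinal, then each statement $aT_ib$ has the same truth value in $\cS_\zeta$ as in $\cS_\xi$, for all sufficiently large $\xi<\zeta$.
\end{enumerate}
\end{definition}

The next definition adopts Simon's idea of rejoining a family of classes along a permutation. We keep Henkin's conditions on the classes involved.

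\begin{definition}[Cf.\ \cite{Sim13} and {\cite[Section 1.1]{SA13}}]\label{def:multiple}
Let $X^\iota=X^\iota_0\cup X^\iota_1$, $\iota\in I$, be distinct partitioned $T_i$-classes of a cylindric atom structure. Let $\pi$ be a permutation of $I$ such that $X^\iota,X^{\pi(\iota)}$ is a twistable pair whenever $\pi(\iota)\ne\iota$. The corresponding \emph{multiple twisting} replaces these $T_i$-classes by the sets $X_0^{\pi(\iota)}\cup X_1^{\iota}$, $\iota\in I$.
\end{definition}

\section{The action of transformations on atoms}\label{sec:action}

A map $\tau:\alpha\to\alpha$ is a \emph{finite transformation} if it moves only finitely many elements. Its \emph{defect} is $|\alpha\setminus\ran\tau|$. This number is finite, and it equals the sum of $|C|-1$ over the classes $C$ of $\ker\tau$. Hence the defect of a composition is at least the defect of each factor. We write $\Phi$ for the set of finite transformations of defect at least $2$.

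For $i\ne j$, the \emph{replacement} $[i/j]$ sends $i$ to $j$ and fixes everything else. Every finite transformation of positive defect is a composition of replacements. This is Howie's theorem \cite{Howie}, applied to a finite set that contains the moved elements and their images.

Fix a cylindric atom structure $\cS$. For $a\in S$ put $\ker a=\{(i,j):a\in E_{ij}\}$. This is an equivalence relation on $\alpha$, by (S3), (S4) and $E_{ij}=E_{ji}$ \cite[1.3.1]{HMT}. Also by (S4),
\begin{equation}\label{eq:keroff}
aT_ib\quad\Longrightarrow\quad \ker a\text{ and }\ker b\text{ coincide on }\alpha\setminus\{i\}.
\end{equation}
If $i\ne j$, then by (S3)--(S5) the $T_i$-class of $a$ contains exactly one member of $E_{ij}$. We denote it by $a[i/j]$. It is the abstract counterpart of the sequence $s\circ[i/j]$. Thus $aT_ib$ iff $a[i/j]=b[i/j]$, and in $\Cm(\cS)$ we have
\begin{equation}\label{eq:sword}
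\su_{i_1j_1}\cdots\su_{i_qj_q}X=\{a: a[i_1/j_1]\cdots[i_q/j_q]\in X\},
\end{equation}
where the replacements are applied to $a$ from left to right.

\begin{theorem}[Thompson \cite{Tho93}]\label{thm:thompson}
If $\tau=[i_1/j_1]\circ\dots\circ[i_q/j_q]$ belongs to $\Phi$, then the atom $a[i_1/j_1]\cdots[i_q/j_q]$ depends only on $a$ and $\tau$.
\end{theorem}

A proof is included in the Appendix. We denote the atom in the theorem by $a\cdot\tau$. By concatenating decompositions we get, for $\tau,\rho\in\Phi$,
\begin{equation}\label{eq:action}
(a\cdot\tau)\cdot\rho=a\cdot(\tau\circ\rho),\qquad a[i/j]\cdot\rho=a\cdot([i/j]\circ\rho).
\end{equation}

\begin{lemma}\label{lem:action}
Let $a,b\in S$ and $\rho,\rho'\in\Phi$.
\begin{enumerate}[label=(\roman*)]
\item If $aT_ib$ and $i\notin\ran\rho$, then $a\cdot\rho=b\cdot\rho$.
\item If $(\rho(u),\rho'(u))\in\ker a$ for all $u<\alpha$, then $a\cdot\rho=a\cdot\rho'$.
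\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take any $j\ne i$. Then $\rho=[i/j]\circ\rho$ and $a[i/j]=b[i/j]$, so \eqref{eq:action} applies.

(ii) Choose a finite $N\subseteq\alpha$ that contains $\rho(u)$ and $\rho'(u)$ whenever these differ. Let $\sigma$ send each $v\in N$ to the least element of $N$ in its $(\ker a)$-class, and let $\sigma$ fix the rest of $\alpha$. Then $\sigma\circ\rho=\sigma\circ\rho'$. Moreover, $\sigma$ is the composition of the replacements $[v/\sigma(v)]$ with $\sigma(v)\ne v$, and each of these fixes $a$. By \eqref{eq:action},
$a\cdot\rho=a\cdot(\sigma\circ\rho)=a\cdot(\sigma\circ\rho')=a\cdot\rho'$.
\end{proof}

Call an atom $a$ \emph{slim} if $\ker a$ has only finitely many pairs $(u,v)$ with $u\ne v$. If $a$ is not slim, then $\ker a$ has an infinite class or infinitely many nontrivial classes. In either case there is such a pair with both $u$ and $v$ outside any given finite set. So by \eqref{eq:keroff}, in a component of $\cS$ either all atoms are slim or none is.

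\begin{lemma}\label{lem:nonslim}
If $\cS$ has no slim atom, then $\Cm(\cS)$ satisfies \eqref{eq:mgr1} and \eqref{eq:mgr2}.
\end{lemma}

\begin{proof}
Take one of the identities, and replace $\cy_kx$ on both sides by the equal term $\su_{ki}\cy_kx$. The two resulting strings of replacements have the same composition $\tau$. Namely, $\tau$ sends $i,j,k$ to $j,i,j$ in the case of \eqref{eq:mgr1}, and it sends $i,j,m,k$ to $j,m,i,j$ in the case of \eqref{eq:mgr2}. Given $a\in S$, choose distinct $u,v$ that do not occur in the identity and satisfy $a\in E_{uv}$. Then $a=a[u/v]$, and $[u/v]\circ\tau\in\Phi$ because its range omits $u$ and $k$. By Theorem~\ref{thm:thompson} the two strings take $a$ to the same atom. Now apply \eqref{eq:sword}.
\end{proof}

\section{A set algebra and its twisted versions}\label{sec:twist}

The structures built in this section do not depend on the algebra to be represented. Their parameters are a field $K$ with $|K|\ge|\alpha|$, and distinct elements $\gamma_u\in K$ for $u<\alpha$.

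Let $W$ be the set of all functions from the set of finite subsets of $\alpha$ to $K$, and let $\mathbf 0\in W$ be the zero function. Our base is
\[
U=\alpha\times W\times K .
\]
A point $(u,w,k)\in U$ has \emph{colour} $u$, \emph{weight} $w$, \emph{height} $k$ and \emph{shadow} $(u,w)$. Put
\[
\Omega=\{s\in{}^\alpha U: s_u=(u,\mathbf 0,0)\text{ for all but finitely many }u\}.
\]
For finite $\alpha$ this is ${}^\alpha U$. If $s\in\Omega$, then $\bar s$ denotes its sequence of shadows and $\chi_s$ its sequence of colours. Note that $\chi_s$ is a finite transformation.

Let $G$ be the additive group of all finitely supported $g:\alpha\to K$ such that
\[
\sum_{u<\alpha}g(u)=0\qquad\text{and}\qquad\sum_{u<\alpha}\gamma_u\,g(u)=0.
\]
Since the $\gamma_u$ are distinct, solving these two equations gives the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item A finitely supported $d:\alpha\setminus\{m\}\to K$ extends to a member of $G$ iff $\sum_{u\ne m}(\gamma_u-\gamma_m)d(u)=0$.
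\item If $m\ne m'$, then every finitely supported $d:\alpha\setminus\{m,m'\}\to K$ extends to exactly one member of $G$.
\end{enumerate}
The group $G$ acts on $U$ by $g(u,w,k)=(u,w,k+g(u))$, and hence it acts on $\Omega$ placewise. Write $[s]$ for the orbit of $s\in\Omega$, and let $R$ be the set of orbits. Define $\cR=\langle R,\equiv_i,D_{ij}\rangle_{i,j<\alpha}$ by
\begin{align*}
[s]\equiv_i[z]\ &\Longleftrightarrow\ gs\text{ and }z\text{ agree off $i$, for some }g\in G,\\
[s]\in D_{ij}\ &\Longleftrightarrow\ s_i=s_j .
\end{align*}
The $G$-invariant subsets of $\Omega$ form a weak set algebra, and $X\mapsto\bigcup X$ is an isomorphism from $\Cm(\cR)$ onto it. So $\cR$ is a cylindric atom structure and $\Cm(\cR)\in\RCA_\alpha$. For finite $\alpha$, $\Cm(\cR)$ is isomorphic to a cylindric set algebra with base $U$.

Call $s\in\Omega$ \emph{$i$-regular} if the points $s_l=(u_l,w_l,k_l)$, $l\ne i$, have distinct colours. In that case exactly one colour $m$ is missing from these points, and we define
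\begin{equation}\label{eq:nu}
\partial_i(s)=\langle\bar s_l:l\ne i\rangle,\qquad
\nu_i(s)=\sum_{l\ne i}\big(w_l(\{m\})+(\gamma_{u_l}-\gamma_m)k_l\big).
\end{equation}
Only finitely many summands are nonzero. The values of $\partial_i$ are called \emph{$i$-faces}. By (G1), for $i$-regular $s$ and $z$,
\begin{equation}\label{eq:classes}
[s]\equiv_i[z]\quad\Longleftrightarrow\quad\partial_i(s)=\partial_i(z)\text{ and }\nu_i(s)=\nu_i(z).
\end{equation}
In particular $\nu_i$ is constant on orbits. So are $\bar s$, $\chi_s$, regularity and $\partial_i$, and we apply all these notions to atoms of $\cR$ as well. Being $i$-regular is preserved by $\equiv_i$.

If $i\ne j$ and $s_i=s_j$, then $s$ is $i$-regular iff it is $j$-regular. In that case the two sums run over the same points, so
\begin{equation}\label{eq:nudiag}
\nu_i(s)=\nu_j(s).
\end{equation}

\begin{definition}\label{def:theta}
A \emph{twist pattern} $\theta$ assigns a permutation $\theta_{ijP}$ of $K$ to all distinct $i,j<\alpha$ and every $i$-face $P$. For an $i$-regular $r\in R$ with $\partial_i(r)=P$, let
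\[
\nu_i^\theta(r)=\begin{cases}
\theta_{ijP}(\nu_i(r)) & \text{if $j\ne i$ and }\chi_r(j)=\chi_r(i),\\
\nu_i(r) & \text{if there is no such $j$.}
\end{cases}
\]
By regularity there is at most one such $j$. The equivalence relation $\equiv_i^\theta$ on $R$ has two kinds of classes: the $\equiv_i$-classes of atoms that are not $i$-regular, and the sets
\[
X^{i,P,x}=\{r: r\text{ is $i$-regular},\ \partial_i(r)=P,\ \nu_i^\theta(r)=x\},
\]
where $P$ is an $i$-face and $x\in K$. We put $\cR^\theta=\langle R,\equiv_i^\theta,D_{ij}\rangle_{i,j<\alpha}$.
\end{definition}

The condition $\chi_r(i)=\chi_r(j)$ defines the thickened diagonal mentioned in Section~\ref{sec:intro}. If all the $\theta_{ijP}$ are the identity, then $\cR^\theta=\cR$ by \eqref{eq:classes}.

\begin{theorem}\label{thm:twisted}
Let $\theta$ be a twist pattern.
\begin{enumerate}[label=(\roman*)]
\item $\cR^\theta$ is a cylindric atom structure.
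\item Let $\theta'$ arise by replacing a single $\theta_{ijP}$ with $\pi\circ\theta_{ijP}$, where $\pi$ is a transposition of $K$. Then $\cR^{\theta'}$ is obtained from $\cR^\theta$ by one twisting.
\item Fix distinct $i,j$ and a permutation $\pi$ of $K$. Let $\theta'$ arise by replacing $\theta_{ijP}$ with $\pi\circ\theta_{ijP}$ for every $P$. Then $\cR^{\theta'}$ is obtained from $\cR^\theta$ by one multiple twisting.
\end{enumerate}
\end{theorem}

\begin{proof}
If $Q$ is the sequence of shadows of a member of $\Omega$, we call $R_Q=\{[s]:\bar s=Q\}$ a \emph{cell}. The cells partition $R$. We first examine how they meet the classes of $\cR^\theta$.

\begin{lemma}\label{lem:cells}
Let $R_Q$, $R_{Q'}$ be cells, and let $i,l<\alpha$ be distinct.
\begin{enumerate}[label=(\alph*)]
\item The relations $\equiv_i^\theta$ and $\equiv_i$ coincide on $R_Q$.
\item The $\equiv_i^\theta$-class of an atom of $R_Q$ meets $R_{Q'}$ iff $Q$ and $Q'$ agree off $i$.
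\item Suppose that the colours of $Q$ at the places other than $i,l$ are distinct. Then for all $r,r'\in R_Q$ there is exactly one $r''\in R_Q$ with $r\equiv_i^\theta r''\equiv_l^\theta r'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
For (a) and (b) we may assume that the atoms of $R_Q$ are $i$-regular, because otherwise their classes are those of $\cR$. On a cell of $i$-regular atoms, $\nu_i^\theta$ is $\nu_i$ followed by one fixed permutation of $K$. Together with \eqref{eq:classes} this gives (a). The coefficients $\gamma_{u_l}-\gamma_m$ in \eqref{eq:nu} are nonzero, so by varying one height we see that $\nu_i$ takes all values on such a cell. Hence so does $\nu_i^\theta$, and (b) follows.

In (c), exactly two colours are missing from the places other than $i,l$. By (G2), each orbit in $R_Q$ has exactly one member whose heights at all these places are $0$. Denote the orbit by $r(x,y)$ if this member has height $x$ at $i$ and height $y$ at $l$. This identifies $R_Q$ with $K\times K$. Again by (G2), the only element of $G$ that fixes the points at all places other than $i,l$ is $0$. Therefore $r(x,y)\equiv_ir(x',y')$ iff $y=y'$, and $r(x,y)\equiv_lr(x',y')$ iff $x=x'$. Now (c) follows from (a).
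\end{proof}

We prove (i). Conditions (S1) and (S3) are clear.

For (S2), let $i\ne l$ and $r\in R_Q$. Suppose first that a colour is repeated in $Q$ outside the places $i,l$. Then no atom reachable from $r$ by $\equiv_i^\theta$ and $\equiv_l^\theta$ is $i$-regular or $l$-regular. On these atoms the two relations are those of $\cR$, so they commute. Suppose next that there is no such repetition. We claim that for $r'\in R_{Q'}$,
\[
r\ ({\equiv_i^\theta}\,|\,{\equiv_l^\theta})\ r'\quad\Longleftrightarrow\quad Q\text{ and }Q'\text{ agree outside }\{i,l\}.
\]
The forward direction follows from Lemma~\ref{lem:cells}(b). Conversely, by (b) the cell of $Q(i/Q'_i)$ contains atoms $r_1\equiv_i^\theta r$ and $r_2\equiv_l^\theta r'$, and (c) applied to $r_1,r_2$ gives the required intermediate atom. The right-hand side of the claim is symmetric in $i$ and $l$, so (S2) holds.

For (S4), let $k\notin\{i,j\}$. If $i\ne j$, then no atom of $D_{ij}$ is $k$-regular, and $D_{ik}\cap D_{kj}\subseteq D_{ij}$. So this instance is inherited from $\cR$. If $i=j$, we must show that the $\equiv_k^\theta$-class of any $r\in R_Q$ meets $D_{ki}$. By (b) it contains an atom $[z]$ of the cell of $Q(k/Q_i)$. The atom $[z(k/z_i)]\in D_{ki}$ lies in that cell too, and it is in the same class by (a).

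For (S5), two atoms of $D_{ij}$ related by $\equiv_i^\theta$ lie in the same cell by (b). By (a) they are related by $\equiv_i$, so they are equal. This proves (i).

\medskip
For (ii) and (iii), fix distinct $i,j$. Partition each class $X=X^{i,P,x}$ of $\cR^\theta$ by
\begin{equation}\label{eq:partition}
X_1=\{r\in X:\chi_r(i)=\chi_r(j)\},\qquad X_0=X\setminus X_1 .
\end{equation}
Both parts are nonempty by Lemma~\ref{lem:cells}(b). We show that $X=X^{i,P,x}$ and $Y=X^{i,P,y}$ form a twistable pair whenever $x\ne y$. All their atoms are $i$-regular, so Lemma~\ref{lem:cells}(c) applies to their cells for every $l\ne i$.

(T1) Let $r,r'\in X\cup Y$ be distinct with $r\equiv_l^\theta r'$. Their shadows agree off $i$ and also off $l$, so they lie in one cell. By the uniqueness in (c), they are not related by $\equiv_i^\theta$. Thus one is in $X$ and the other is in $Y$. Having the same colours, they belong to parts with the same subscript.

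(T2) Let $r\in X$, say. By (b) its cell contains some $r'\in Y$. By (c) there is $r''$ with $r'\equiv_i^\theta r''\equiv_l^\theta r$. Then $r''\in Y$, and so $r''\ne r$.

(T3) If $i,l,m$ are distinct, then $D_{il}\cap D_{im}$ contains no $i$-regular atom. If $l=m=i$, then this set is $R$, which meets all four parts. In the remaining cases it equals $D_{in}$ for some $n\ne i$. By (i), each of $X,Y$ has exactly one atom in $D_{in}$. By regularity, this atom lies in the part with subscript $1$ iff $n=j$.

Replacing $\theta_{ijP}$ with $\pi\circ\theta_{ijP}$ turns the classes $X^{i,P,x}$, $x\in K$, into the sets
$X_0^{i,P,\pi(x)}\cup X_1^{i,P,x}$, and it changes no other class of any of the relations. If $\pi$ is a transposition and only one $P$ is affected, this is a twisting. If all $P$ are affected, it is the multiple twisting along the permutation $(P,x)\mapsto(P,\pi(x))$.
\end{proof}

\section{Every cylindric algebra is obtained by twisting and relativizing}\label{sec:embed}

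We now find a given atom structure inside a suitable $\cR^\theta$. Its $T_i$-classes will be coded by elements of $K$, and the twist pattern will translate between the two codes that an atom of $E_{ij}$ receives.

\begin{theorem}\label{thm:embed}
Let $\cS$ be a nonempty cylindric atom structure. If $\alpha$ is infinite, assume that $\cS$ is connected and that its atoms are slim. Let $K$ be a field with $|K|\ge|S|$ and $|K|\ge|\alpha|$. Suppose that maps $e_i:S\to K$ and permutations $\pi_{ij}$ of $K$ satisfy, for all distinct $i,j<\alpha$,
\begin{align}
&e_i(a)=e_i(b)\iff aT_ib &&\text{for }a,b\in S,\label{eq:code}\\
&\pi_{ij}^{-1}(e_i(a))=\pi_{ji}^{-1}(e_j(a)) &&\text{for }a\in E_{ij}.\label{eq:match}
\end{align}
Let $\theta_{ijP}=\pi_{ij}$ for all $P$. Then $\Cm(\cS)$ embeds into $\Rl_V\Cm(\cR^\theta)$ for some $V\subseteq R$.
\end{theorem}

\begin{proof}
Choose $a_0\in E_{01}\cap E_{02}$, for instance $a[1/0][2/0]$ for any atom $a$. Choose a surjection $\beta:K\to S$ with $\beta(0)=a_0$. The \emph{label} of $s\in\Omega$ is the atom
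\begin{equation}\label{eq:label}
\lambda(s)=\beta\Big(\sum_{(u,w)\in\ran\bar s}w(\alpha\setminus\ran\chi_s)\Big).
\end{equation}
The sum has finitely many nonzero terms. It depends only on the set of shadows occurring in $s$.

Call $s$ \emph{proper} if $\ker s=\ker\chi_s$, that is, if entries of the same colour are equal. We say that $s$ \emph{realizes} $a\in S$ if
\begin{enumerate}[label=(R\arabic*),start=0]
\item $s$ is proper and $\ker\chi_s=\ker a$,
\item $\lambda(s\circ\rho)\cdot(\chi_s\circ\rho)=a\cdot\rho$ for every $\rho\in\Phi$,
\item $\nu_i^\theta(s)=e_i(a)$ for every $i$ such that $s$ is $i$-regular,
\item $\lambda(s)=a$ if $s$ is injective.
\end{enumerate}
These conditions depend only on the orbit of $s$. The purpose of the twisting is the following equivalence, which is immediate from \eqref{eq:nudiag}, \eqref{eq:match} and Definition~\ref{def:theta}. If $i\ne j$, $s_i=s_j$, $s$ is $i$-regular and $a\in E_{ij}$, then
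\begin{equation}\label{eq:agree}
\nu_i^\theta(s)=e_i(a)\quad\Longleftrightarrow\quad\nu_j^\theta(s)=e_j(a).
\end{equation}

\begin{lemma}\label{lem:forth}
If $s$ realizes $a$, $z$ realizes $b$ and $[s]\equiv_i^\theta[z]$, then $aT_ib$. Moreover, a sequence realizes at most one atom.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:forth}]
If $s$ is $i$-regular, then so is $z$, and (R2) gives $e_i(a)=e_i(b)$. Hence $aT_ib$ by \eqref{eq:code}.

Otherwise $[s]\equiv_i[z]$, and we may assume that $s$ and $z$ agree off $i$. There are distinct $j,k\ne i$ with $\chi_s(j)=\chi_s(k)$, so $a,b\in E_{jk}$ by (R0). Let $\rho=[j/k]\circ[i/k]$. Its range omits $i$ and $j$, so $\rho\in\Phi$ and $s\circ\rho=z\circ\rho$. By (R1) we have $a\cdot\rho=b\cdot\rho$. Since $[j/k]$ fixes $a$ and $b$, this says that $a[i/k]=b[i/k]$. Thus $aT_ib$.

Now let $s$ realize both $a$ and $b$. If $s$ is injective, then $a=b$ by (R3). If $s_i=s_j$ with $i\ne j$, then $a,b\in E_{ij}$, and $aT_ib$ by the first part. So $a=b$ by (S5).
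\end{proof}

\begin{lemma}\label{lem:back}
If $s$ realizes $a$ and $aT_ib$, then $b$ is realized by some $z$ with $[s]\equiv_i^\theta[z]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:back}]
Any $z$ with $[s]\equiv_i^\theta[z]$ satisfies (R2) for $b$ at the index $i$. Indeed, if $z$ is $i$-regular, then so is $s$, and $\nu_i^\theta(z)=\nu_i^\theta(s)=e_i(a)=e_i(b)$. For the other requirements we distinguish two cases.

\medskip\noindent
\emph{Case 1: $b\in E_{ij}$ for some $j\ne i$.} Then $b=a[i/j]$. We take a proper $z$ that has the same shadows as $s\circ[i/j]$ and satisfies $[s]\equiv_i^\theta[z]$. If $s$ is not $i$-regular, then $z=s\circ[i/j]$ will do. If $s$ is $i$-regular, let $[z]$ be the atom of $D_{ij}$ in the $\equiv_i^\theta$-class of $[s]$. This $z$ is proper, because $i,j$ is its only pair of places with equal colours.

The relations $\ker\chi_z$ and $\ker b$ coincide on $\alpha\setminus\{i\}$ by \eqref{eq:keroff}, and both contain $(i,j)$. So (R0) holds. For $\rho\in\Phi$ put $\rho'=[i/j]\circ\rho$. Then $z\circ\rho$ and $s\circ\rho'$ have the same shadows, so by \eqref{eq:action}
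\[
\lambda(z\circ\rho)\cdot(\chi_z\circ\rho)=\lambda(s\circ\rho')\cdot(\chi_s\circ\rho')=a\cdot\rho'=b\cdot\rho .
\]
This is (R1). The sequence $z$ can be $l$-regular only for $l\in\{i,j\}$, and (R2) at $j$ follows from (R2) at $i$ by \eqref{eq:agree}. Condition (R3) is vacuous.

\medskip\noindent
\emph{Case 2: $b\notin E_{ij}$ for all $j\ne i$.} Choose a colour $m$ different from all $\chi_s(l)$, $l\ne i$. There is one, because $\chi_s\circ[i/j]$ has positive defect for any $j\ne i$. We take a proper $z'$ with shadows $\bar s(i/(m,\mathbf 0))$ and with $[s]\equiv_i^\theta[z']$. If $s$ is not $i$-regular, let $z'=s(i/(m,\mathbf 0,0))$. If $s$ is $i$-regular, then Lemma~\ref{lem:cells}(b) provides $z'$, and it is proper since all its colours are distinct.

Let $z$ be obtained from $z'$ by changing the weight at place $i$ to some $w\in W$, which we are going to specify. Write $\chi=\chi_z=\chi_{z'}$. Whatever $w$ is, $z$ is proper and $[z]\equiv_i^\theta[z']$, since $\nu_i^\theta$ depends on the entry at place $i$ only through its colour. Also (R0) holds for $z$ and $b$, because $\ker\chi$ and $\ker b$ coincide on $\alpha\setminus\{i\}$ and both have $\{i\}$ as a class.

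We secure (R3) by the value $w(\emptyset)$, (R2) by the values of $w$ on singletons, and (R1) by its values on larger sets. These three choices do not interfere with each other. Values not mentioned below are arbitrary.

\smallskip
(R3) If $\chi$ is injective, then it is onto. So $\lambda(z)=\beta(w(\emptyset)+c)$, where $c$ does not depend on $w$. Choose $w(\emptyset)$ so that this atom is $b$.

\smallskip
(R2) Suppose that $z$ is $j$-regular, where $j\ne i$, and let $m_j$ be the colour missing from the places other than $j$. By \eqref{eq:nu}, $\nu_j(z)=w(\{m_j\})+c_j$, where $c_j$ does not depend on $w$. The permutation that takes $\nu_j(z)$ to $\nu_j^\theta(z)$ is determined by $\chi$ and $j$. Thus we can achieve $\nu_j^\theta(z)=e_j(b)$ by the choice of $w(\{m_j\})$.

If $\chi$ has defect $0$, then the colours $m_j=\chi(j)$ are distinct, and we make this choice for all $j\ne i$. If $\chi$ has defect $1$, then exactly two places $j,l$ carry the same point, and both differ from $i$. In this case $z$ is regular just at $j$ and $l$, and $b\in E_{jl}$. We make the choice for $j$, and (R2) at $l$ follows by \eqref{eq:agree}. If $\chi$ has larger defect, then $z$ is not regular at any index.

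\smallskip
(R1) Let $\rho\in\Phi$. If $i\notin\ran\rho$, then $z\circ\rho$ and $s\circ\rho$ have the same shadows. So the left-hand side of (R1) for $z$ is $a\cdot\rho$, and this is $b\cdot\rho$ by Lemma~\ref{lem:action}(i).

Suppose that $i\in\ran\rho$, and put $\Gamma=\alpha\setminus\ran(\chi\circ\rho)$. Then $\Gamma$ is finite, $|\Gamma|\ge2$ and $m\notin\Gamma$. Since $z$ is proper, the entries of $z\circ\rho$ are exactly those entries of $z$ whose colours lie outside $\Gamma$. Therefore
\[
\lambda(z\circ\rho)=\beta(w(\Gamma)+c_\Gamma),
\]
where $c_\Gamma$ does not depend on $w$, and depends on $\rho$ only through $\Gamma$. For each $\Gamma$ arising in this way, fix $\mu_\Gamma:\alpha\to\alpha$ such that
\[
\chi(\mu_\Gamma(u))=u\quad\text{for }u\notin\Gamma,\qquad \mu_\Gamma(u)=i\quad\text{for }u\in\Gamma .
\]
This is a finite transformation because $\chi$ is. It sends all elements of $\Gamma\cup\{m\}$ to $i$, so $\mu_\Gamma\in\Phi$. Choose $w(\Gamma)$ so that $\beta(w(\Gamma)+c_\Gamma)=b\cdot\mu_\Gamma$. Then, for every $\rho$ giving rise to this $\Gamma$,
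\[
\lambda(z\circ\rho)\cdot(\chi\circ\rho)=b\cdot(\mu_\Gamma\circ\chi\circ\rho)=b\cdot\rho .
\]
The first equality is \eqref{eq:action}. The second is Lemma~\ref{lem:action}(ii), which applies because $\chi\circ\mu_\Gamma\circ\chi\circ\rho=\chi\circ\rho$ and $\ker\chi=\ker b$.
\end{proof}

\begin{lemma}\label{lem:onto}
Every atom of $\cS$ is realized.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:onto}]
By Lemma~\ref{lem:back} it suffices to realize one atom in each component. The sequences we use have equal entries at the places $0,1,2$, so (R2) and (R3) are vacuous for them.

Let $\alpha$ be finite. The component of an atom $a$ contains $b=a[1/0]\cdots[(\alpha-1)/0]$, which lies in every $E_{ij}$. Hence $b\cdot\rho=b$ for all $\rho\in\Phi$. Choose $w\in W$ with $\beta(w(\alpha\setminus\{0\}))=b$. The constant sequence with value $(0,w,0)$ realizes $b$.

Let $\alpha$ be infinite, so that there is only one component. Let $\sigma(u)$ be the least element of the $(\ker a_0)$-class of $u$. As $a_0$ is slim, $\sigma$ is a finite transformation. Thus $s=\langle(\sigma(u),\mathbf 0,0):u<\alpha\rangle$ belongs to $\Omega$, and it satisfies (R0) for $a_0$. For $\rho\in\Phi$ we have $\lambda(s\circ\rho)=\beta(0)=a_0$, and $a_0\cdot(\sigma\circ\rho)=a_0\cdot\rho$ by Lemma~\ref{lem:action}(ii). So $s$ realizes $a_0$.
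\end{proof}

Let $V$ be the set of orbits of those sequences that realize an atom. For $X\subseteq S$ put
\[
h(X)=\{[s]: s\text{ realizes a member of }X\}.
\]
By Lemmas~\ref{lem:forth} and~\ref{lem:onto}, the sets $h(\{a\})$, $a\in S$, are nonempty and partition $V$. So $h$ is a Boolean embedding. By (R0), $h(E_{ij})=V\cap D_{ij}$. Finally,
$h(T_i^*X)=V\cap(\equiv_i^\theta)^*h(X)$:
the inclusion $\subseteq$ is Lemma~\ref{lem:back}, and $\supseteq$ is Lemma~\ref{lem:forth}. Thus $h$ embeds $\Cm(\cS)$ into $\Rl_V\Cm(\cR^\theta)$.
\end{proof}

The three positive theorems of Section~\ref{sec:intro} now follow by choosing the codes suitably. The one-element algebra is obtained with $V=\emptyset$, so we disregard it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\gA=\Cm(\cS)$. Suppose first that $\cS$ is as in Theorem~\ref{thm:embed}, which is always the case for finite $\alpha$. Take a field with $|K|\ge|\alpha|\cdot|S|$, and maps $e_i$ that satisfy \eqref{eq:code} and have pairwise disjoint ranges. Let $j<i$. By (S5), both $e_i$ and $e_j$ are injective on $E_{ij}$. Hence the two-element sets $\{e_i(a),e_j(a)\}$, $a\in E_{ij}$, are pairwise disjoint. Let $\pi_{ij}$ transpose each of them and fix the rest of $K$, and let $\pi_{ji}$ be the identity. Then \eqref{eq:match} holds. So $\cR$ and $\cT=\cR^\theta$ satisfy (i) and (iii).

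For (ii), enumerate in some order type $\eta$ all quadruples $(i,j,P,a)$ in which $j<i$, $P$ is an $i$-face and $a\in E_{ij}$. For $\xi\le\eta$ define a twist pattern $\theta^\xi$ as follows: $\theta^\xi_{ijP}$ transposes $e_i(a)$ and $e_j(a)$ whenever $(i,j,P,a)$ has index less than $\xi$, and it fixes all other elements. Then $\cR^{\theta^0}=\cR$ and $\theta^\eta=\theta$. By Theorem~\ref{thm:twisted}, each $\cR^{\theta^\xi}$ is a cylindric atom structure and each successor step is a twisting.

By \eqref{eq:partition}, the step belonging to $(i,j,P,a)$ moves the $i$-regular atoms $r$ with
\[
\partial_i(r)=P,\qquad\chi_r(i)=\chi_r(j),\qquad\nu_i(r)\in\{e_i(a),e_j(a)\}.
\]
Such an atom has exactly one pair of places with equal colours. So it determines $i$ and $j$, and then also $P$ and $a$. Thus no atom is moved twice. Moreover, $\nu_i^{\theta^\xi}(r)$ depends on $\xi$ only through whether the step moving $r$, if there is one, has index less than $\xi$. This gives Definition~\ref{def:sequence}(b).

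Now let $\alpha$ be infinite and let $\cS$ be arbitrary, with components $\cS_c$, $c\in C$. For each $c$ there are $\cR_c,\cT_c,V_c$ as required for the algebra $\Cm(\cS_c)$. If the atoms of $\cS_c$ are slim, we have just shown this. Otherwise, by Lemma~\ref{lem:nonslim} and Theorem~\ref{thm:RT}, we can let $\cR_c=\cT_c$ be the atom structure of a full set algebra. Form the disjoint unions of the $\cR_c$, of the $\cT_c$ and of the $V_c$. Conditions (i) and (iii) follow by taking products. For (ii), well-order $C$ and carry out the sequences of twistings of the summands one after another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
Again let $\gA=\Cm(\cS)$. Take a field with $|K|\ge\alpha\cdot|S|$ and any $e_0$ satisfying \eqref{eq:code}. For $i>0$ put $e_i(a)=e_0(a[i/0])$. The set $E_{i0}$ meets every $T_i$-class and every $T_0$-class exactly once. So $e_i$ satisfies \eqref{eq:code} and has the same range as $e_0$.

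For $0<j<i$, the rule $e_j(a)\mapsto e_i(a)$, $a\in E_{ij}$, therefore defines a permutation of this common range. Extend it by the identity to a permutation $\pi_{ij}$ of $K$. Let all other $\pi_{ij}$ be the identity. Then \eqref{eq:match} holds; for the pairs containing $0$ this is because $e_i=e_0$ on $E_{i0}$. By Theorem~\ref{thm:embed}, $\gA$ embeds into some $\Rl_V\Cm(\cR^\theta)$. By Theorem~\ref{thm:twisted}(iii), $\cR^\theta$ is reached from $\cR$ by one multiple twisting for each of the $\binom{\alpha-1}{2}$ pairs $0<j<i<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $K$ be a field whose size is a power of $2$ between $\alpha n$ and $2\alpha n$. Then $|U|=\alpha|K|^{2^\alpha+1}$. Let $\gB$ be the algebra of $G$-invariant subsets of ${}^\alpha U$; its atom structure is $\cR$. A finite $\gA$ with at most $n$ atoms is isomorphic to some $\Cm(\cS)$ with $|S|\le n$. The proof of Theorem~\ref{thm:main} applies with this $K$, and there are only finitely many quadruples $(i,j,P,a)$.
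\end{proof}

\section{The number of twistings cannot be bounded}\label{sec:lower}

We count the atoms at which a merry-go-round fails. One twisting can create only a few of them, and relativizing and passing to a subalgebra cannot increase their number.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
In any cylindric atom structure consider the maps
\[
f_1:E_{01}\to E_{12},\qquad f_2:E_{12}\to E_{20},\qquad f_0:E_{20}\to E_{01},
\]
given by $f_1(a)=a[1/2]$, $f_2(a)=a[2/0]$ and $f_0(a)=a[0/1]$. The domain and the codomain of $f_k$ both meet every $T_k$-class exactly once, so $f_k$ is a bijection. Let $F=(f_0\circ f_2\circ f_1)^2$, and call $a\in E_{01}$ \emph{bad} if $F(a)\ne a$. For the term
\[
t(x)=\di_{01}\cdot\su_{12}\su_{20}\su_{01}\su_{12}\su_{20}\su_{01}x
\]
we have $t(X)=\{a\in E_{01}:F(a)\in X\}$ in the complex algebra, by \eqref{eq:sword}.

\begin{lemma}\label{lem:count}
Suppose that $\Cm(\cS_0)\in\RCA_\alpha$, that $\cT$ is obtained from $\cS_0$ by a sequence of twistings of length $\eta$, and that $\Cm(\cS)$ embeds into $\Rl_V\Cm(\cT)$. Then $\cS$ has at most $4|\eta|$ bad atoms.
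\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
On sequences, $f_0\circ f_2\circ f_1$ turns $(p,p,q,\dots)$ into $(q,q,p,\dots)$. So $t(x)=\di_{01}\cdot x$ holds in $\RCA_\alpha$, and $\cS_0$ has no bad atom.

A twisting alters at most one of $f_0,f_1,f_2$, and does so at no more than two arguments. At a limit stage each value $f_k(a)$ is the eventual earlier value. Hence there are at most $2|\eta|$ pairs $(k,a)$ for which $f_k(a)$ differs in $\cS_0$ and $\cT$. If $b$ is bad in $\cT$, then the six-step computation of $F(b)$ in $\cS_0$ uses one of these pairs. Since the $f_k$ are bijections and each occurs twice in $F$, a pair is used for at most two atoms $b$. So $\cT$ has at most $4|\eta|$ bad atoms.

Let $h$ be the embedding, and let $a$ be bad in $\cS$. Then $\{a\}\subseteq t(\{F(a)\})$. The term $t$ contains no complementation, so its value in $\Rl_V\Cm(\cT)$ is contained in its value in $\Cm(\cT)$. Therefore every $b\in h(\{a\})$ lies in $E_{01}$ and satisfies $F(b)\in h(\{F(a)\})$. The latter set is disjoint from $h(\{a\})$, so $b$ is bad. As the sets $h(\{a\})$ are nonempty and pairwise disjoint, $\cS$ has no more bad atoms than $\cT$.
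\end{proof}

It remains to find a structure with many bad atoms. Take a field $K$ of characteristic other than $2$, with $|K|\ge|\alpha|$ and $|K|>4\kappa$. Choose it finite if $\alpha$ and $\kappa$ are finite. Let $\theta_{12P}(x)=x+1$ for all $P$, and let all other $\theta_{ijP}$ be the identity. By Theorem~\ref{thm:twisted}(i), $\gA=\Cm(\cR^\theta)$ is a cylindric algebra.

For distinct $i,j<3$ and an $i$-regular $r\in D_{ij}$, write $\nu(r)$ for the common value $\nu_i(r)=\nu_j(r)$ in \eqref{eq:nudiag}. In $\cR^\theta$ the map $f_k$ takes such atoms to such atoms, and it preserves $\nu_k^\theta$. It follows that $f_1$ lowers $\nu$ by $1$, while $f_2$ and $f_0$ preserve $\nu$. Thus $F$ lowers $\nu$ by $2$, and every $0$-regular atom of $D_{01}$ is bad. By varying the height at place $2$, we see that $\nu$ takes all values in $K$ on these atoms. So there are more than $4\kappa$ bad atoms, and Lemma~\ref{lem:count} gives $|\eta|>\kappa$.
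\end{proof}

This count says nothing about multiple twistings beyond the fact that at least one is needed. So we know that the bound in Theorem~\ref{thm:multiple} is sharp only for $\alpha=3$.

\begin{problem}
Let $4\le\alpha<\omega$. Is $\binom{\alpha-1}{2}$ the least number of multiple twistings for which Theorem~\ref{thm:multiple} holds?
\end{problem}

\appendix
\section{A proof of Thompson's theorem}

We prove Theorem~\ref{thm:thompson} by viewing replacements as moves in a sliding puzzle. Lemma~\ref{lem:puzzle} below reflects the fact that the configuration space of the puzzle is simply connected when there are at least two holes; compare Abrams, Gay and Hower \cite{AGH}.

Fix a cylindric atom structure $\cS$. For finite $\Gamma\subseteq\alpha$ let $T_\Gamma$ be the composition of the $T_i$, $i\in\Gamma$, where $T_\emptyset$ is the identity. By (S1) and (S2) it is an equivalence relation. If $i\in\Gamma$, $j\notin\Gamma$ and $a,b\in E_{ij}$, then
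\begin{equation}\label{eq:drop}
aT_\Gamma b\quad\Longleftrightarrow\quad aT_{\Gamma\setminus\{i\}}b .
\end{equation}
Indeed, if $a\,T_{\Gamma\setminus\{i\}}\,c\,T_i\,b$, then $c\in E_{ij}$ by \eqref{eq:keroff}, and so $c=b$ by (S5).

Let $N\subseteq\alpha$ be finite, and let $L$ be a set of \emph{tokens} with $|L|\le|N|-2$. A \emph{configuration} is an injection $\sigma:L\to N$, and its \emph{holes} are the elements of $\Gamma_\sigma=N\setminus\ran\sigma$. A \emph{move} $\sigma\to\sigma'$ takes one token from its place $j$ to a hole $i$. Every class of $T_{\Gamma_\sigma}$ or of $T_{\Gamma_{\sigma'}}$ meets $E_{ij}$, and by \eqref{eq:drop} the two relations coincide on $E_{ij}$. Hence
\[
a/T_{\Gamma_\sigma}\ \longmapsto\ a/T_{\Gamma_{\sigma'}}\qquad(a\in E_{ij})
\]
is a bijection from $S/T_{\Gamma_\sigma}$ onto $S/T_{\Gamma_{\sigma'}}$. We call it the \emph{effect} of the move. The reverse move has the inverse effect. A \emph{walk} is a finite sequence of consecutive moves, and its effect is the composition of their effects.

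\begin{lemma}\label{lem:puzzle}
The effect of a walk depends only on its two endpoints.
\end{lemma}

\begin{proof}
We show, by induction on $|L|$, that every closed walk has trivial effect. If $L$ is empty, there are no moves. Otherwise fix $p\in N$. Let $\cX$ be the set of configurations in which $p$ is a hole, and for $u\in L$ let $\cX_u$ be the set of those with $u$ at $p$. The induction hypothesis, for $L\setminus\{u\}$ and $N\setminus\{p\}$, applies to walks within $\cX_u$. No move leads from $\cX_u$ to $\cX_v$ when $u\ne v$. Any two members of $\cX$ are joined by a walk within $\cX$: a hole other than $p$ is always available, so the tokens can be brought to their targets one by one, clearing the target first if necessary.

For $\sigma\in\cX$ let $\sigma^u\in\cX_u$ be the result of moving $u$ to $p$. Consider a move $\sigma\to\sigma'$ within $\cX$ that takes a token $v$ from $j$ to $i$, and let $l=\sigma(u)$. Every $T_{\Gamma_\sigma}$-class contains an atom $a\in E_{ij}\cap E_{pl}$, namely $b[i/j][p/l]$ for any member $b$ of the class. If $u\ne v$, then both of the walks
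\[
\sigma\to\sigma'\to(\sigma')^u\qquad\text{and}\qquad\sigma\to\sigma^u\to(\sigma')^u
\]
take the class of $a$ to the class of $a$, so they have the same effect. If $u=v$, then $l=j$, $a\in E_{pi}$ and $(\sigma')^u=\sigma^u$. For the same reason the first walk then has the same effect as the move $\sigma\to\sigma^u$.

It follows that any walk from $\sigma$ to $\sigma''$ within $\cX$ has the same effect as an \emph{excursion} through $\cX_u$. By this we mean the move $\sigma\to\sigma^u$, followed by a walk within $\cX_u$ to $(\sigma'')^u$, followed by the move to $\sigma''$. By the induction hypothesis, all excursions through $\cX_u$ with the same endpoints have the same effect.

Now take a closed walk. If it avoids $\cX$, then it stays in one $\cX_u$, and the induction hypothesis applies. Otherwise we may assume that it starts at some $\sigma\in\cX$, since changing the starting point conjugates the effect. The walk then consists of moves within $\cX$ and of excursions. Replace each excursion by a walk within $\cX$ with the same endpoints; this does not change the effect. The resulting closed walk within $\cX$ has the same effect as $\sigma\to\sigma^u\to\sigma$ for any $u\in L$, and that effect is trivial.
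\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thompson}]
Take two decompositions of $\tau\in\Phi$ into replacements, and suppose that they take $a$ to $b$ and $b'$. Let $N$ be the set of indices occurring in them, and let $L=\tau[N]$. Then $L\subseteq N$ and $|L|\le|N|-2$. Fix $\sigma:L\to N$ such that $\tau\circ\sigma$ is the identity on $L$.

Let $[i_1/j_1],\dots,[i_q/j_q]$ be either of the decompositions. Define
\[
a_0=a,\quad a_t=a_{t-1}[i_t/j_t],\qquad\sigma_q=\sigma,\quad\sigma_{t-1}=[i_t/j_t]\circ\sigma_t\qquad(1\le t\le q).
\]
Then $\sigma_0$ is the identity on $L$, so every $\sigma_t$ is a configuration. If $i_t$ is a hole of $\sigma_t$, then $\sigma_{t-1}=\sigma_t$, and $a_{t-1},a_t$ lie in the same $T_{\Gamma_{\sigma_t}}$-class. Otherwise $\sigma_{t-1}\to\sigma_t$ is a move from $j_t$ to $i_t$. Its effect takes the class of $a_{t-1}$ to the class of $a_t$, because $a_{t-1}T_{i_t}a_t$ and $a_t\in E_{i_tj_t}$. So both decompositions give walks from $\sigma_0$ to $\sigma$, and Lemma~\ref{lem:puzzle} yields $b\,T_{\Gamma_\sigma}b'$.

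By \eqref{eq:keroff} and induction on $q$, we have $(u,v)\in\ker b$ iff $(\tau(u),\tau(v))\in\ker a$, and likewise for $b'$. Hence, for each $u\in\Gamma_\sigma$, both $b$ and $b'$ lie in $E_{uv}$, where $v=\sigma(\tau(u))\notin\Gamma_\sigma$. Using \eqref{eq:drop} we remove the elements of $\Gamma_\sigma$ one at a time, and we arrive at $b=b'$.
\end{proof}

\end{document}
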